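\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\bool}{\{0,1\}}
\newcommand{\stab}{\mathcal{S}}
\newcommand{\weight}{\mathcal{W}}

\begin{document}

\title{An Elementary Proof of the Quantitative Relation\\
Between Noise Sensitivity and Influences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Boolean function whose squared influences have a small sum is sensitive to
noise. This theorem of Benjamini, Kalai and Schramm was made quantitative, for
every product measure $\mu_p$ on the discrete cube, by Keller and Kindler. We
give a short self-contained proof of the Keller--Kindler bound, with better
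constants. The shortest earlier proofs quote the hypercontractive inequality.
We keep a decomposition due to van Handel, and replace hypercontractivity by
an induction of a few lines, which rests on the concavity of $1/\log(1/t)$
for $0<t\le e^{-2}$. Beyond this, the proof needs only the inequalities of
Jensen, Cauchy--Schwarz and H\"older. It uses no Fourier expansion and no
semigroup.
\end{abstract}

\section{Introduction}

A function on the discrete cube is noise sensitive if resampling a small
fraction of its input bits nearly decorrelates its output. We measure the
remaining correlation as follows. Throughout, $0<p<1$, the measure $\mu_p$
on $\bool$ gives mass $p$ to the point $1$, the cube $\bool^n$ carries the
measure $\mu=\mu_p^{\otimes n}$, and logarithms are natural.

\begin{definition}
Let $0\le\epsilon\le1$. Draw $x\sim\mu$, and form $y$ from $x$ by resampling
each coordinate from $\mu_p$, independently, with probability $\epsilon$. For
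$f:\bool^n\to\R$, the noise correlation and the noise stability of $f$ are
\[
Q(f)=\E[f(x)f(y)]\qquad\text{and}\qquad \stab_\epsilon(f)=Q(f)-(\E f)^2 .
\]
\end{definition}

The effect of a single bit is measured by its influence.

\begin{definition}
Write $x^{i\leftarrow a}$ for $x$ with its $i$th coordinate set to $a$. The
influence of coordinate $i$ on $f:\bool^n\to\R$ is
$I_i(f)=\E|f(x^{i\leftarrow1})-f(x^{i\leftarrow0})|$, and
\[
\weight(f)=p(1-p)\sum_{i=1}^n I_i(f)^2 .
\]
\end{definition}

\noindent For Boolean $f$, the influence $I_i(f)$ is the probability that
flipping $x_i$ changes $f(x)$.

\paragraph{Bounding noise stability by influences.}
Benjamini, Kalai and Schramm~\cite{BKS} proved that for Boolean functions
under the uniform measure, $\weight(f)\to0$ forces $\stab_\epsilon(f)\to0$
for each fixed $\epsilon>0$. Keller and Kindler found a dimension-free rate,
valid for every $p$. Put
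\[
B(p)=\frac{\frac{1-p}{p}-\frac{p}{1-p}}{2\log\frac{1-p}{p}}
\quad(\text{with } B(1/2)=1),\qquad \ell=\log(2eB(p)).
\]

\begin{theorem}[\cite{KK}]\label{thm:KK}
For every $f:\bool^n\to[-1,1]$ and $0<\epsilon\le1$,
\[
\stab_\epsilon(f)\le(6e+1)\,\weight(f)^{\alpha(\epsilon)\epsilon},
\qquad\text{where}\quad
\alpha(\epsilon)=\frac1{\epsilon+\ell+3\log\ell}.
\]
In particular, for $p=1/2$ one has
$\stab_\epsilon(f)\le20\,\weight(f)^{0.234\,\epsilon}$.
\end{theorem}

Their proof estimates the Fourier weight of $f$ level by level, by extending a
lemma of Talagrand~\cite{Tal}. Bouyrie~\cite{Bou} later gave a semigroup proof
of a bound of this type. The shortest argument we know of is van
Handel's~\cite[Lemma~11]{vH}, which Ivanisvili and Zhang~\cite{IZ} carried over
to biased measures. It splits $f$ into martingale differences, applies
hypercontractivity to each, and then uses H\"older's inequality twice. Ahlberg,
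Hillairet and Toropova~\cite[Theorem~1.2]{AHT} obtain a two-function version,
with a semigroup argument in place of the martingale. All of these proofs take
the hypercontractive inequality as given.

\subsection{Our results}

We prove Theorem~\ref{thm:KK} from first principles. For the uniform measure
the proof gives the following.

\begin{theorem}\label{thm:uniform}
If $p=1/2$, then $\stab_\epsilon(f)\le\weight(f)^{0.37\,\epsilon}$ for every
$f:\bool^n\to[-1,1]$ and $0<\epsilon\le1$.
\end{theorem}

\paragraph{Biased measure.}
The argument is the same for all $p$. For $0<\epsilon\le1$, set
\[
\lambda=\min(p,1-p),\qquad K=2+\log(1/\lambda),\qquad \theta=\epsilon/K .
\]
Our one tool is a bound on the noise correlation of an arbitrary function.

\begin{lemma}\label{lem:main}
For every $n\ge0$ and $h:\bool^n\to\R$,
\[
Q(h)\le(\E|h|)^{\theta}\cdot\E|h|^{2-\theta}.
\]
\end{lemma}

\noindent Summing this bound over the martingale differences of $f$ gives the
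main result.

\begin{theorem}\label{thm:main}
For every $f:\bool^n\to\R$ and $0<\epsilon\le1$,
\begin{equation}\label{eq:main}
\stab_\epsilon(f)\le(1-\epsilon)\,\weight(f)^{\theta}\,\Var(f)^{1-\theta}.
\end{equation}
\end{theorem}

\noindent We check at the end of Section~\ref{sec:theorem} that
$\theta\ge\alpha(\epsilon)\epsilon$ for all $p$ and $\epsilon$. Thus
Theorem~\ref{thm:KK} follows, with $1$ in place of $6e+1$.

\paragraph{Comparison with earlier proofs.}
Inequalities of the form~\eqref{eq:main} are known \cite{vH,IZ,AHT}, and the
exponent in~\cite{AHT} is somewhat larger than ours. The passage from
Lemma~\ref{lem:main} to Theorem~\ref{thm:main} is van Handel's, and the same
decomposition was used earlier by Rossignol~\cite{Ros} and by Falik and
Samorodnitsky~\cite{FS}. Our contribution is the proof of the lemma.

The lemma is an estimate of hypercontractive type, and it is the step at which
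van Handel's argument calls on a substantial theorem. To reach the exponent of
Theorem~\ref{thm:KK} in that way, one needs hypercontractivity for $\mu_p$ with
a constant that is asymptotically correct as $p\to0$. The standard sources are
Oleszkiewicz's analysis of the biased two-point inequality~\cite{Ole}, or the
logarithmic Sobolev constant of $\mu_p$~\cite{DS} combined with tensorization
and Gross's differentiation of $L^q$ norms along the semigroup~\cite{Gro}.

We need none of these. Like the classical proof of
hypercontractivity~\cite{Bon}, ours is an induction on the dimension, but two
choices make the step immediate. We induct on the ratio $Q(h)/(\E|h|)^\theta$,
whose denominator involves only the $L^1$ norm, and this norm simply averages
over restrictions. We also use that on one coordinate the noise correlation is
an affine function of $\epsilon$, so that the inequality $1-t\le e^{-t}$ does
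the work of Gross's differential inequality.

\paragraph{Tightness.}
Equality holds in~\eqref{eq:main} for $f(x)=x_1$. The exponent $\theta$ is
optimal up to a factor that tends to $1$ as $p,\epsilon\to0$.

\paragraph{Organization.}
Section~\ref{sec:prelim} records how $Q$ behaves when one coordinate is split
off. Lemma~\ref{lem:main} is proved in Section~\ref{sec:lemma}, and the
theorems in Section~\ref{sec:theorem}. Section~\ref{sec:tight} contains the
examples that show tightness.

\section{Preliminaries}\label{sec:prelim}

We use the letter $Q$ in every dimension. In dimension $0$ a function $h$ is a
number, and $Q(h)=h^2$.

\paragraph{Noise correlation as a mean square.}
Let $J$ be the random set of coordinates that are not resampled. Given $J$ and
$x_J$, the points $x$ and $y$ are independent and identically distributed.
Hence
\[
Q(h)=\E\bigl[(Ah)^2\bigr],\qquad\text{where}\quad Ah=\E[h(x)\mid J,x_J].
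\]
The random variable $Ah$ depends linearly on $h$.

\paragraph{Splitting off one coordinate.}
Let $n\ge1$. For $a\in\bool$, let $h_a:\bool^{n-1}\to\R$ be the restriction of
$h$ to $x_n=a$. Write $\E_a$ for the average over $a\sim\mu_p$, and put
$\bar h=\E_a h_a$. With probability $1-\epsilon$ the last coordinates of $x$
and $y$ are the same sample from $\mu_p$, and otherwise they are independent
samples. Therefore
\begin{equation}\label{eq:split}
Q(h)=(1-\epsilon)\,\E_a Q(h_a)+\epsilon\,Q(\bar h).
\end{equation}
Any two real numbers $u_0,u_1$ satisfy
$\E_a u_a^2=(\E_a u_a)^2+p(1-p)(u_1-u_0)^2$. Taking $u_a=Ah_a$ and averaging,
we get $\E_aQ(h_a)=Q(\bar h)+p(1-p)Q(h_1-h_0)$. So \eqref{eq:split} can also be
written as
\begin{equation}\label{eq:peel}
Q(h)=Q(\bar h)+(1-\epsilon)\,p(1-p)\,Q(h_1-h_0).
\end{equation}
The lemma will come from~\eqref{eq:split}, and the theorem
from~\eqref{eq:peel}.

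\section{Proof of Lemma~\ref{lem:main}}\label{sec:lemma}

\subsection{The key observation}

\begin{claim}\label{clm:one}
Let $r_0,r_1>0$ satisfy $\E_a r_a=1$. Then for all real $u_0,u_1$,
\[
(1-\epsilon)\,\E_a u_a^2+\epsilon\,(\E_a u_a)^2
\le\E_a\bigl[r_a^{-\theta}u_a^2\bigr].
\]
\end{claim}

\begin{proof}
Each value of $a$ has probability at least $\lambda$, so
$r_a\le1/\lambda=e^{K-2}$. On $(0,e^{K-2}]$ the function
$w(r)=K/(K-\log r)$ is positive and concave, since
\[
w''(r)=-\frac{K\,(K-2-\log r)}{r^2\,(K-\log r)^3}\le0 .
\]
By Jensen's inequality $\E_a w(r_a)\le w(1)=1$, and so by Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
(\E_a u_a)^2\le\E_a\bigl[w(r_a)\bigr]\cdot\E_a\Bigl[\frac{u_a^2}{w(r_a)}\Bigr]
\le\E_a\Bigl[\Bigl(1-\frac{\log r_a}{K}\Bigr)u_a^2\Bigr].
\end{equation}
The left-hand side of the claim is thus at most
$\E_a[(1-\theta\log r_a)u_a^2]$, and $1-\theta\log r_a\le r_a^{-\theta}$.
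\end{proof}

\noindent Inequality~\eqref{eq:cs} is a variational form of the two-point
logarithmic Sobolev inequality, with $K$ in place of the optimal constant
found in~\cite{DS}.

\subsection{The induction}

For $n=0$ both sides of Lemma~\ref{lem:main} equal $h^2$. Let $n\ge1$. Both
sides are continuous in $h$, so we may assume that $h$ has no zeros. The
numbers
\[
r_a=\frac{\E|h_a|}{\E|h|}
\]
are then positive, and $\E_a r_a=1$. Apply Claim~\ref{clm:one} with
$u_a=Ah_a$, for which $\E_au_a=A\bar h$, and take expectations.
By~\eqref{eq:split} the left-hand side becomes $Q(h)$. Using the induction
hypothesis for $h_0$ and $h_1$, we obtain
\[
Q(h)\le\E_a\bigl[r_a^{-\theta}Q(h_a)\bigr]
\le\E_a\Bigl[r_a^{-\theta}\,(\E|h_a|)^{\theta}\;\E|h_a|^{2-\theta}\Bigr]
=(\E|h|)^{\theta}\cdot\E|h|^{2-\theta}.
\]
This proves the lemma. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:theorem}

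\paragraph{Decomposing the stability.}
Let $f^{(i)}:\bool^i\to\R$ be the average of $f$ over the coordinates
$i+1,\dots,n$, so that $f^{(n)}=f$ and $f^{(0)}=\E f$. For $1\le i\le n$ let
$g_i=f^{(i)}_1-f^{(i)}_0$, a function on $\bool^{i-1}$. Apply~\eqref{eq:peel}
to each $f^{(i)}$, noting that $\overline{f^{(i)}}=f^{(i-1)}$. The sum over $i$
telescopes to
\begin{equation}\label{eq:sum}
\stab_\epsilon(f)=(1-\epsilon)\,p(1-p)\sum_{i=1}^nQ(g_i).
\end{equation}
Moreover,
\begin{equation}\label{eq:norms}
p(1-p)\sum_{i=1}^n\E g_i^2=\Var(f)
\qquad\text{and}\qquad
p(1-p)\sum_{i=1}^n(\E|g_i|)^2\le\weight(f).
\end{equation}
The identity is the case $\epsilon=0$ of~\eqref{eq:sum}. The inequality holds
because $g_i$ is an average of $f(x^{i\leftarrow1})-f(x^{i\leftarrow0})$ over
the coordinates $i+1,\dots,n$, whence $\E|g_i|\le I_i(f)$.

\paragraph{Applying the lemma.}
We use Lemma~\ref{lem:main}, and then H\"older's inequality for the sum and the
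expectation together:
\[
\sum_i Q(g_i)
\le\sum_i\E\Bigl[\bigl(|g_i|\cdot\E|g_i|\bigr)^{\theta}\,
\bigl(g_i^2\bigr)^{1-\theta}\Bigr]
\le\Bigl(\sum_i(\E|g_i|)^2\Bigr)^{\theta}\Bigl(\sum_i\E g_i^2\Bigr)^{1-\theta}.
\]
With~\eqref{eq:sum} and~\eqref{eq:norms}, this is~\eqref{eq:main}. \qed

\paragraph{Deducing Theorems~\ref{thm:KK} and~\ref{thm:uniform}.}
If $|f|\le1$, then $\stab_\epsilon(f)\le\Var(f)\le1$, and~\eqref{eq:main} gives
\[
\stab_\epsilon(f)\le\min\bigl(1,\weight(f)^{\theta}\bigr)
\le\weight(f)^{\gamma}\qquad\text{for all }0<\gamma\le\theta .
\]
For $p=1/2$ we have $1/K=1/(2+\log2)>0.37$, which proves
Theorem~\ref{thm:uniform}. For Theorem~\ref{thm:KK} we take
$\gamma=\alpha(\epsilon)\epsilon$. This is allowed by the next claim, which
only translates our constant into that of~\cite{KK}.

\begin{claim}
For every $0<p<1$ we have $K\le\ell+3\log\ell$.
\end{claim}

\begin{proof}
Put $z=\log\frac{1-\lambda}{\lambda}\ge0$. Then $1/\lambda=1+e^z$ and
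$2B(p)=(e^z-e^{-z})/z=\int_{-1}^1e^{tz}\,dt$, with quotients read as limits at
$z=0$. Hence
\[
e^{K-\ell}=\frac{e}{2B(p)\lambda}=e\Bigl(z+\frac{z}{e^z-1}\Bigr)\le e(1+z).
\]
Substituting $t=2\sqrt s-1$ and using Jensen's inequality,
\[
\ell=1+\log\int_0^1\frac{e^{(2\sqrt s-1)z}}{\sqrt s}\,ds
\ge1+\int_0^1\Bigl((2\sqrt s-1)z-\frac{\log s}2\Bigr)ds=\frac32+\frac z3 .
\]
Therefore
$\ell^3\ge\frac{27}8+\frac94z+\frac12z^2
=\frac{13}4+\frac{11}4z+\frac12\bigl(z-\frac12\bigr)^2\ge e(1+z)\ge e^{K-\ell}$.
\end{proof}

\section{Tightness of Theorem~\ref{thm:main}}\label{sec:tight}

Keller and Kindler test their bound on the tribes function. For a bound that
includes the variance, a single tribe is enough. Let $p\le1/2$ and
$0<\epsilon<1$, and take $f(x)=x_1x_2\cdots x_n$. With
$\beta=1-\epsilon(1-p)>p$, we have
\[
\stab_\epsilon(f)=p^n(\beta^n-p^n),\qquad
\Var(f)=p^n(1-p^n),\qquad
\weight(f)=n(1-p)p^{2n-1}.
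\]
For $n=1$, both sides of~\eqref{eq:main} equal $(1-\epsilon)p(1-p)$, so the
factor $1-\epsilon$ cannot be lowered.

Now suppose that
$\stab_\epsilon(f)\le C\,\weight(f)^{\gamma}\Var(f)^{1-\gamma}$ for all $n$,
with $C$ and $\gamma$ independent of $n$. Taking $n$th roots and letting
$n\to\infty$ gives $\beta\le p^{\gamma}$, that is,
\[
\frac{\gamma}{\theta}\le
\frac{-\log(1-\epsilon(1-p))}{\epsilon}\cdot\frac{2+\log(1/p)}{\log(1/p)} .
\]
The right-hand side tends to $1$ as $p,\epsilon\to0$. For $p=1/2$, its limit as
$\epsilon\to0$ is less than $2$.

\begin{thebibliography}{AHT26}

\bibitem[AHT26]{AHT}
D.~Ahlberg, M.~Hillairet and E.~Toropova.
Noise sensitivity in last-passage percolation.
arXiv:2601.05361, 2026.

\bibitem[BKS99]{BKS}
I.~Benjamini, G.~Kalai and O.~Schramm.
Noise sensitivity of Boolean functions and applications to percolation.
\emph{Publ. Math. IH\'ES}, 90:5--43, 1999.

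\bibitem[Bon70]{Bon}
A.~Bonami.
\'Etude des coefficients de Fourier des fonctions de $L^p(G)$.
\emph{Ann. Inst. Fourier}, 20:335--402, 1970.

\bibitem[Bou14]{Bou}
R.~Bouyrie.
On quantitative noise stability and influences for discrete and continuous
models. arXiv:1401.7337, 2014.

\bibitem[DS96]{DS}
P.~Diaconis and L.~Saloff-Coste.
Logarithmic Sobolev inequalities for finite Markov chains.
\emph{Ann. Appl. Probab.}, 6:695--750, 1996.

\bibitem[FS07]{FS}
D.~Falik and A.~Samorodnitsky.
Edge-isoperimetric inequalities and influences.
\emph{Combin. Probab. Comput.}, 16:693--712, 2007.

\bibitem[Gro75]{Gro}
L.~Gross.
Logarithmic Sobolev inequalities.
\emph{Amer. J. Math.}, 97:1061--1083, 1975.

\bibitem[IZ24]{IZ}
P.~Ivanisvili and H.~Zhang.
On the Eldan--Gross inequality.
arXiv:2407.17864, 2024.

\bibitem[KK13]{KK}
N.~Keller and G.~Kindler.
Quantitative relation between noise sensitivity and influences.
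\emph{Combinatorica}, 33:45--71, 2013. arXiv:1003.1839.

\bibitem[Ole03]{Ole}
K.~Oleszkiewicz.
On a nonsymmetric version of the Khinchine--Kahane inequality.
In \emph{Stochastic Inequalities and Applications}, Progr. Probab.~56,
pages 157--168. Birkh\"auser, 2003.

\bibitem[Ros20]{vH}
G.~Rosenthal.
Ramon van Handel's remarks on the discrete cube.
Notes, 2020.

\bibitem[Ros06]{Ros}
R.~Rossignol.
Threshold for monotone symmetric properties through a logarithmic Sobolev
inequality. \emph{Ann. Probab.}, 34:1707--1725, 2006.

\bibitem[Tal96]{Tal}
M.~Talagrand.
How much are increasing sets positively correlated?
\emph{Combinatorica}, 16:243--258, 1996.

\end{thebibliography}

\end{document}
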